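\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bfc}{\mathbb{C}}
\newcommand{\bfz}{\mathbb{Z}}
\newcommand{\xic}{\xi_{\mathrm{can}}}

\begin{document}
\title{Universal tightness of singularity links via finite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lekili and Ozbagci that Milnor fillable
contact $3$-manifolds are universally tight. A finite cover of a singularity
link extends to a cover of the singularity branched only at the singular point,
so it has a holomorphic filling and is tight. Residual finiteness then handles
the universal cover. As a corollary, Milnor fillability passes to finite covers,
which settles a question left open by the same authors.
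\end{abstract}
\maketitle

\section{Introduction}

Consider a normal complex surface singularity $(X,0)\subset(\bfc^N,0)$ and put
$\rho(z)=|z|^2$. Represent the germ by a closed analytic subset $X$ of a ball
$\{\rho<\delta\}$, with $\delta$ so small that $X^*=X\setminus\{0\}$ is smooth
and $\rho|_{X^*}$ has no critical points. For $0<\epsilon<\delta$, the closed
connected $3$-manifold $M=X\cap\{\rho=\epsilon\}$ is the \emph{link} of the
singularity. Since $\rho$ is strictly plurisubharmonic on $X^*$, the complex
tangencies $\xic=TM\cap iTM$ form a contact structure, the \emph{canonical} one.
The isomorphism class of $(M,\xic)$ depends only on the germ \cite{var}. It is
called the \emph{contact boundary} of $(X,0)$, and contact manifolds that arise
in this way are called \emph{Milnor fillable}.

An \emph{overtwisted disk} in a contact $3$-manifold is an embedded closed disk
which is tangent to the contact planes at every point of its boundary. A contact
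structure is \emph{tight} if there is no such disk, and \emph{universally tight}
if there is none in the universal cover. Lekili and Ozbagci
\cite[Theorem 2.1]{lo} proved that $\xic$ is always universally tight, and they
applied this to two questions of Etnyre \cite{etn} on deformations of
foliations. They cut $M$ into Seifert fibered pieces, build a universally tight
structure on each piece, and assemble these compatibly with a Milnor open book.
Colin's gluing theorem \cite{col} shows that the result is universally tight,
and the theory of supporting open books \cite{cnp} identifies it with $\xic$. A
variant \cite[Remark 2.2]{lo} starts from the same construction and replaces the
gluing theorem by an argument with Reeb orbits and residual finiteness.

In \cite[Remark 2.3]{lo} they observe that a finite cover of a link is again a
link, and that one would get another proof from a positive answer to the
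following question, which they leave open.

\medskip
\emph{Does the pullback of $\xic$ to a finite cover of $M$ remain Milnor
fillable?}
\medskip

This note carries out the finite cover strategy that they suggest. The point is
to cover the complex surface $X^*$ along with $M$, and to pull back the function
$\rho$ instead of choosing a new embedding. The lifted contact structure is then
visibly the boundary of a complex surface, and nothing has to be constructed or
identified on the contact side. In particular we need no open books, no contact
structures on Seifert pieces, no gluing theorem and no Reeb dynamics. The proof
is in Section~\ref{sec:main}. In Section~\ref{sec:cover} we answer the question
above affirmatively.

The closest earlier argument is due to Caubel, N\'emethi and Popescu-Pampu
\cite[Section 3.A]{cnp}. They pull back the squared distance function in the
same way, in order to compare the contact boundary of a given singularity with
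that of its quotient by a finite group acting freely off the singular point. The
passage from finite covers to the universal cover by residual finiteness is
standard (cf.\ \cite{hon}), and we include it for completeness.

Throughout, surface singularities are normal, a smooth germ counts as a
singularity, and covers of $3$-manifolds are connected and unbranched.

\section{Fillable finite covers give universal tightness}\label{sec:main}

Besides resolution of surface singularities \cite[Chapter III]{bhpv}, we use
three classical theorems. The first is the extension theorem of Grauert and
Remmert. A holomorphic map is called \emph{finite} if it is proper and has finite
fibers.

\begin{theorem}[\cite{gr}; {\cite[Expos\'e XII, Th\'eor\`eme 5.4]{sga}}]
\label{ext}
Let $X$ be a normal complex space and $A\subset X$ a nowhere dense closed
analytic subset. Let $Z^*\to X\setminus A$ be a finite-sheeted covering map, and
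give $Z^*$ the pulled back complex structure. Then the covering extends to a
finite holomorphic map $q\colon Z\to X$, where $Z$ is a normal complex space and
$Z^*=q^{-1}(X\setminus A)$ is dense in $Z$.
\end{theorem}

The second is the usual reason why $\xic$ itself is tight: in dimension three,
holomorphically fillable contact structures are Stein fillable \cite{bd}, and
Stein fillable ones are tight \cite{el,eg}.

\begin{theorem}[\cite{bd,el,eg}]\label{fill}
If $W$ is a compact complex surface with smooth strictly pseudoconvex boundary,
then the complex tangencies of $\partial W$ form a tight contact structure.
\end{theorem}

The third is purely topological. A group is \emph{residually finite} if each
element other than $1$ lies outside some subgroup of finite index.

\begin{theorem}[\cite{hem}]\label{rf}
A closed $3$-manifold which is Seifert fibered or Haken has residually finite
fundamental group.
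\end{theorem}

This applies to every link, because a link is an irreducible graph manifold
\cite{neu} and is therefore Seifert fibered or Haken.

\begin{theorem}\label{main}
The contact boundary $(M,\xic)$ of a normal complex surface singularity is
universally tight. Hence so is every Milnor fillable contact $3$-manifold.
\end{theorem}

\begin{proof}
We first show that $p^*\xic$ is tight for every finite cover
$p\colon\widehat M\to M$. The function $\rho\colon X^*\to(0,\delta)$ is a proper
submersion. So we may identify $X^*$ with $M\times(0,\delta)$, in such a way that
$\rho$ is the second projection and $M=M\times\{\epsilon\}$. Then
\[
p\times\mathrm{id}\colon\ Z^*=\widehat M\times(0,\delta)\longrightarrow X^*
\]
is a finite-sheeted covering, and we give $Z^*$ the complex structure that makes
it a local biholomorphism. By Theorem~\ref{ext} with $A=\{0\}$, it extends to a
finite map $q\colon Z\to X$ from a normal surface $Z$. The singular points of $Z$
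lie in the finite set $q^{-1}(0)$. Let $\pi\colon\widetilde Z\to Z$ resolve them,
and put $F=q\circ\pi$. Thus $\widetilde Z$ is a smooth complex surface, and
$F\colon\widetilde Z\to X$ is a proper holomorphic map which coincides with
$p\times\mathrm{id}$ over $X^*$. Set
\[
W=F^{-1}\bigl(X\cap\{\rho\le\epsilon\}\bigr).
\]
It is compact because $F$ is proper. Near
$F^{-1}(M)=\widehat M\times\{\epsilon\}$ the map $F$ is a local biholomorphism,
so there $\rho\circ F$ is strictly plurisubharmonic and has no critical points.
Hence $W$ has smooth strictly pseudoconvex boundary $\partial W=\widehat M$.
Moreover $F|_{\partial W}=p$ and $dF$ is complex linear, so the complex
tangencies of $\partial W$ are exactly $p^*\xic$. By Theorem~\ref{fill},
$p^*\xic$ is tight.

Now suppose that the universal cover $\widetilde M$ contains an overtwisted disk
$D$. The deck group $G=\pi_1(M)$ acts properly discontinuously and $D$ is
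compact, so the set
\[
S=\{g\in G\setminus\{1\} : gD\cap D\neq\emptyset\}
\]
is finite. By Theorem~\ref{rf}, each element of $S$ lies outside some subgroup of
finite index. The intersection $H$ of these subgroups has finite index and is
disjoint from $S$. No two points of $D$ lie in the same $H$-orbit, so the local
contactomorphism $\widetilde M\to\widetilde M/H$ is injective on $D$. The image
of $D$ is therefore an overtwisted disk in the finite cover $\widetilde M/H$ of
$M$, which contradicts the first part of the proof.
\end{proof}

\begin{remark}
The argument does not apply to arbitrary Stein fillable structures, which can
have overtwisted finite covers \cite{gom}. A cover of the boundary of a Stein
domain need not extend over the domain. For a singularity, the complement of a
single point in the filling $X\cap\{\rho\le\epsilon\}$ deformation retracts onto
$M$, so every cover extends over all but that point.
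\end{remark}

\begin{remark}
Only an elementary case of Theorem~\ref{ext} is at work here, and the filling can
be described by the classical local models of Jung and Hirzebruch (cf.\
\cite[Chapter III]{bhpv}). Resolve $X$ so that the exceptional curve $E$ has
normal crossings. In a small bidisk $\Delta^2$ around a point of $E$, the curve
is $\{u=0\}$ or $\{uv=0\}$, and its complement has fundamental group $\bfz$ or
$\bfz^2$. Each component of $Z^*$ over this complement is thus a quotient of the
covering $(u,v)\mapsto(u^n,v)$ or $(u,v)\mapsto(u^n,v^n)$ by a finite group
$\Gamma$ of diagonal matrices, and it is completed by $\Delta^2/\Gamma$. These
completions patch together by the Riemann removable singularity theorem, and
resolving the resulting quotient singularities gives a map $F$ as in the proof.
\end{remark}

\section{Finite covers are Milnor fillable}\label{sec:cover}

The proof of Theorem~\ref{main} needs only some holomorphic filling of each
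finite cover. To recognize the cover as a contact boundary, we use the fact that
contact boundaries can be computed from immersions as well as from embeddings.

\begin{theorem}[{\cite[Section 3.A]{cnp}}]\label{imm}
Let $(Z,z)$ be an irreducible complex analytic germ with an isolated singularity,
and let $\Phi\colon(Z,z)\to(\bfc^N,0)$ be a finite holomorphic map which is an
immersion away from $z$. For all sufficiently small $t>0$, the level set
$\{|\Phi|^2=t\}$ with its complex tangencies is isomorphic to the contact
boundary of $(Z,z)$.
\end{theorem}

\begin{corollary}\label{cov}
If $p\colon\widehat M\to M$ is a finite cover of the link of a normal complex
surface singularity, then $(\widehat M,p^*\xic)$ is Milnor fillable.
\end{corollary}

\begin{proof}
Let $q\colon Z\to X$ be as in the proof of Theorem~\ref{main}. The image of $q$
is closed and contains $X^*$, so $q^{-1}(0)=\{z_1,\dots,z_k\}$ with $k\ge1$.
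Choose pairwise disjoint open neighborhoods $U_j$ of the points $z_j$. Since $q$
is proper, $\{\rho\circ q<t\}\subset\bigcup_jU_j$ for small $t>0$. The connected
set $\widehat M\times(0,t)$ then lies in this union, and it meets every $U_j$
because $Z^*$ is dense in $Z$. Hence $k=1$.

The germ $(Z,z_1)$ is a normal surface singularity, and $q$, viewed as a map to
$\bfc^N$, is finite and is an immersion away from $z_1$. By Theorem~\ref{imm},
the level $\{\rho\circ q=t\}=\widehat M\times\{t\}$ is the contact boundary of
$(Z,z_1)$ when $t$ is small. The complex tangencies of the levels
$\widehat M\times\{t\}$, $0<t<\delta$, form a smooth family of contact structures
on the closed manifold $\widehat M$, so they are all isotopic by Gray's theorem.
For $t=\epsilon$ the structure is $p^*\xic$.
\end{proof}

This answers the question in \cite[Remark 2.3]{lo}.

\end{document}
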